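# A Complete Recipe for Exact Minibatch MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Chen and Fox showed that every diffusion with a given stationary density is described by a diffusion matrix $D$ and a skew-symmetric matrix $Q$. Their $Q$ is built from the whole target, so a sampler that runs on minibatches need not receive a representation that does. Their theorem also excludes jumps. We address both limitations for samplers that read $m$ of $n$ data points at a time and preserve the posterior of every dataset. For diffusions, with or without jumps in the auxiliary variables, we show that $Q$ can be estimated without bias from a minibatch of the same size $m$. This holds for $m\le n-2$ and fails for $m=n-1$. For arbitrary Markov samplers, in discrete or continuous time, that are valid for a rich class of likelihoods, we show that the generator averaged over the auxiliary variables is a Stein operator applied to a statistic of $m-1$ data points. This holds exactly when $m<n/2$. We use the recipe to construct an exact Markov chain that needs one stochastic gradient per step and no Metropolis correction, and to prove a sharp bound on how fast any exact one-datum chain can move.

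## 1 Introduction

Markov chain Monte Carlo (MCMC) becomes expensive when every transition requires a pass through a large dataset. Stochastic gradient methods avoid this cost by reading a random minibatch. Some of them discretize a diffusion [4, 5, 18]. Others are piecewise deterministic and move their velocities by jumps [2, 3]. All of them rely on dynamics that remain correct when the gradient of the potential is replaced by an unbiased estimate.

Ma, Chen and Fox [13] unified the diffusion samplers. Their completeness theorem (Theorem 2 in [13]) says that a diffusion with unique stationary density $e^{-H}$ and integrable probability current has drift $-(D+Q)\nabla H+\operatorname{div}(D+Q)$ for some skew-symmetric $Q$. Barp et al. [1] removed the integrability assumption and extended the result to manifolds. Lee and Trutnau [11] obtained $Q$ with local Sobolev regularity for rough coefficients, and Duffield [6] treated time-dependent marginals. A parametrization of pure jump samplers appears in [14].

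These completeness theorems treat one target at a time. They obtain $Q$ by integrating the probability current, which involves the full-data posterior. A stochastic gradient algorithm can use the representation only if $Q$ itself can be estimated from a minibatch. Barp et al. observe that a recipe valid for all targets calls for an antisymmetric tensor, but they start from a drift that is assumed to be affine in $\nabla H$. For general subsampling algorithms there are lower bounds on cost [10, 19], but we know of no classification. We therefore ask: *is every exact minibatch sampler a stochastic gradient sampler?*

We show that it is, and we find the batch sizes for which this is true. Theorem 2 strengthens the completeness theorem of [13], which it contains as the case of a single target. It produces a $Q$ with the same batch size as the sampler, and it allows the auxiliary variables to jump. Theorems 3 and 4 drop all assumptions on the form of the dynamics. In particular, a sampler without auxiliary variables that reads one datum per step may a priori use the entire likelihood function of that datum. Exactness forces it to use only the gradient at the current point.

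Sec. 2 states these results. Sec. 3 applies them to existing samplers and constructs a new one, and Sec. 4 shows in what sense the new sampler is optimal. The completeness proofs are in the Supplement.

## 2 A Complete Framework for Minibatch Samplers

Let $\mathcal X$ be a set of possible observations. Each $x\in\mathcal X$ has a likelihood $\ell_x(\theta)=e^{-h_x(\theta)}$, with $h_x$ smooth on $\mathbb R^d$. A dataset is $S=(x_1,\dots,x_n)\in\mathcal X^n$, and $h_S=\sum_i h_{x_i}$. The state is $z=(\theta,r)$, where $r$ is auxiliary, and the target is
$$\pi_S(dz)=e^{-h_S(\theta)}\,\pi_0(dz).$$
The measure $\pi_0$ does not depend on the data. Its $\theta$-marginal is $e^{-U_0}d\theta$ with $U_0$ smooth, and $\mathbb E[\,\cdot\mid\theta]$ denotes its conditional expectation over $r$. We put $U_S=U_0+h_S$. The targets need not be normalized or finite.

A *statistic* is a symmetric function $S\mapsto P_S$. It has *degree at most $m$* if it is the average, over all $m$-element minibatches of $S$, of a function of the minibatch. In other words, it has an unbiased minibatch estimator. Degree $0$ means independent of the data, and degree $-1$ means zero.

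A *sampler with batch size $m$* is a statistic $S\mapsto L_S$ of degree at most $m$ whose values are linear operators on a fixed space of test functions. In continuous time, $L_S$ is the generator. In discrete time, $L_S=T_S-I$ for a transition kernel $T_S$. The sampler is *exact* if, for every $S\in\mathcal X^n$ and every test function $u$,
$$L_Su\in L^1(\pi_S),\qquad \int L_Su\,d\pi_S=0. \tag{1}$$
For diffusions this is the stationary Fokker–Planck equation used in [13].

The definition covers any randomized transition that reads at most $m$ entries of $S$, even if it chooses them adaptively. Its kernel is a sum, over the possible sequences of queries, of terms depending on at most $m$ entries. Randomly permuting the data makes it symmetric and preserves (1).

### 2.1 Devising Samplers That Are Exact for Every Dataset

We give two recipes. For the first, let $r\in\mathbb R^k$, let $\pi_0=e^{-H_0}dz$ with $H_0$ smooth, and put $H_S=H_0+h_S$. Consider the following generators on $C_c^\infty(\mathbb R^{d+k})$:
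$$L_Su=f_S\cdot\nabla u+D_S:\nabla^2u+\int\big[u(\theta,r+w)-u(z)-w\cdot\nabla_ru(z)\big]\,\Xi_S(z,dw). \tag{2}$$
The drift $f_S$ and the positive semidefinite matrix $D_S$ are locally integrable. The jump kernel $\Xi_S$ is such that $\int\min(|w|,|w|^2)\,\Xi_S(z,dw)$ is $\pi_0$-integrable on $O\times\mathbb R^k$ for every bounded $O\subset\mathbb R^d$.

The jumps carry mass along segments. We record this in a vector-valued distribution $C_S$, which has only $r$-components:
$$\langle C_S,\varphi\rangle=\iint\!\!\int_0^1 w\cdot\big[\varphi(\theta,r+tw)-\varphi(z)\big]\,dt\;\Xi_S(z,dw)\,\pi_0(dz).$$
Write $(\operatorname{div}A)_i=\sum_j\partial_jA_{ij}$. The probability current is
$$J_S=f_Se^{-H_S}-\operatorname{div}(D_Se^{-H_S})+e^{-h_S}C_S .$$
The first recipe is
$$f_S=-(D_S+Q_S)\nabla H_S+\operatorname{div}(D_S+Q_S)-e^{H_0}C_S,\qquad Q_S^T=-Q_S. \tag{3}$$
Without jumps, this is the formula of [13].

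The second recipe allows any auxiliary space and any dynamics. Let $K_S$ be a linear map from test functions to vector fields on $\mathbb R^d$, and require
$$\mathbb E[L_Su\mid\theta]=\operatorname{div}(K_Su)-\nabla U_S\cdot K_Su. \tag{4}$$
The right side is the Langevin Stein operator [7] applied to $K_Su$. Only the conditional mean is prescribed, because terms with conditional mean zero do not affect (1). Without auxiliary variables, (4) determines $L_S$, and the choice $K_Su=(D_S+Q_S)^T\nabla u$ gives (3).

**Theorem 1.** *Generators (2) that satisfy (3) are exact. Operators that satisfy (4) are exact if $L_Su\in L^1(\pi_S)$ and $e^{-U_S}K_Su$ is integrable for all $S$ and $u$.*

*Proof.* For (2) we have $\int L_Su\,d\pi_S=\langle J_S,\nabla u\rangle$, so exactness means $\operatorname{div}J_S=0$. Equation (3) says that $J_S=\operatorname{div}(Q_Se^{-H_S})$, which is divergence-free by skew-symmetry, as in [13]. Under (4), the integral in (1) equals $\int\operatorname{div}(e^{-U_S}K_Su)\,d\theta$. Insert a cutoff $\chi(\theta/R)$, integrate by parts and let $R\to\infty$ to see that it vanishes. ∎

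### 2.2 Completeness of the Two Recipes

For the first recipe we ask only that the data be informative in every direction:

**(N)** At every $\theta$, the vectors $\nabla h_x(\theta)-\nabla h_{x'}(\theta)$, for $x,x'\in\mathcal X$, span $\mathbb R^d$.

This holds whenever the Fisher information is nonsingular.

**Theorem 2.** *Assume (N) and $m\le n-2$. Let the generators (2) be exact, with $f,D,\Xi$ of degree at most $m$. If $k=1$, assume also that each $J_S$ is integrable, or that each $f_S$ and $D_S$ is $\pi_S$-integrable. Then (3) holds with a skew-symmetric $Q$ of degree at most $m$.*

*The entries of $Q_S$ are distributions in general, and they are smooth if the currents are smooth. If $D$ has degree at most $m-1$, then so do all entries of $Q$ that have a $\theta$-index.*

To recover the theorem of [13], take $d=0$, let $\mathcal X$ be a single point, and let $r$ be the whole state. In this case the proof gives a locally integrable $Q$ whenever the current is locally integrable. Applying this single-target statement to each dataset also covers diffusions with $m=n$.

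For general dynamics some further assumption is needed. If all likelihoods are $2\pi$-periodic, a Metropolis move $\theta\to\theta\pm2\pi$ is exact without reading any data. We first consider samplers that work for a rich class of likelihoods:

**(R)** The linear span of $\{\ell_x:x\in\mathcal X\}$ contains $C_c^\infty(\mathbb R^d)$.

For example, (R) holds for the class of all smooth $h$ with $|\nabla h|\le\kappa$, for any $\kappa>0$. Indeed, this class contains the likelihoods $1$ and $1+\epsilon\varphi$ for every $\varphi\in C_c^\infty$ and small $\epsilon$.

**Theorem 3.** *Assume (R) and $2m<n$. Every exact sampler with batch size $m$ satisfies (4) for some $K$ of degree at most $m-1$. The vector fields $K_Su$ are distributions in general, and they are smooth if the functions $\mathbb E[L_Su\mid\theta]$ are smooth.*

Nothing is assumed about continuity of paths, reversibility or the auxiliary space. No regularity in the data is assumed either.

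Consider the case $m=1$, $n\ge3$, without auxiliary variables. Let $L_x$ be the operator used when the datum $x$ is drawn, and let $\widetilde U_x=U_0+nh_x$. Applying (4) to $S=(x,\dots,x)$ gives
$$L_xu=\operatorname{div}(Ku)-\nabla\widetilde U_x\cdot Ku, \tag{5}$$
where $K$ does not depend on the data. Thus the datum enters only through the stochastic gradient at the current point, and it enters affinely.

Neither restriction on the batch size can be relaxed.

**Proposition 1.** *(a) Under (R), with $d\ge1$, the conclusion of Theorem 3 fails for every $m$ with $n/2\le m\le n$.*

*(b) For every $n\ge2$ and $d\ge2$, the conclusion of Theorem 2 fails for $m=n-1$. It fails for a smooth, uniformly elliptic diffusion with Gaussian targets that is a Langevin diffusion outside a compact set.*

Condition (R) can be traded for a stronger form of exactness, which lets us treat a fixed parametric model. For a finitely supported probability measure $\mu$ on $\mathcal X$, put $h_\mu=n\sum_x\mu(x)h_x$, and define $\pi_\mu$ and $U_\mu$ accordingly. Let $L_\mu$ be the mean of operators $L_B$ over $B\sim\mu^{\otimes m}$.

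We call the sampler *exact under reweighting* if, for every $\mu$ and $u$, the functions $L_Bu$ with $B\in(\operatorname{supp}\mu)^m$ lie in $L^1(\pi_\mu)$ and $\int L_\mu u\,d\pi_\mu=0$. This is the form of exactness obtained when a correctness proof uses only the unbiasedness of the gradient.

**Theorem 4.** *Suppose that, for some $o,x_1,\dots,x_N\in\mathcal X$, the map $\theta\mapsto(h_{x_i}(\theta)-h_o(\theta))_{i\le N}$ is a smooth embedding. Let a sampler with any batch size $m$ be exact under reweighting. Then (4) holds with $\mu$ in place of $S$, where $K_\mu$ is the mean of distribution-valued operators $K_B$ over $B\sim\mu^{\otimes(m-1)}$. For $m=0$, $K_\mu=0$.*

The hypothesis is a form of identifiability. It holds, for instance, for logistic regression whose covariates span $\mathbb R^d$.

### 2.3 From the Representation to an Algorithm

Suppose that the diffusion in Theorem 2 has smooth coefficients and no jumps. Let $D_B$ and $Q_B$ be minibatch estimators of $D_S$ and $Q_S$. Draw a minibatch $B$ and, independently, one datum $x$ from $S$. Then
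$$-(D_B+Q_B)\nabla(H_0+nh_x)+\operatorname{div}(D_B+Q_B)$$
is an unbiased estimator of the drift, and it can be used in the stochastic gradient scheme of [13].

So every choice of $D$ and $Q$ of degree $m$ gives exact dynamics with batch size at most $m+1$. By Theorem 2, all exact diffusions with batch size $m$ arise in this way. The second recipe is used similarly, except that one must check that the resulting jump rates or transition probabilities are nonnegative.

## 3 Applying the Theory to Construct Samplers

### 3.1 Existing Algorithms within the Framework

**Langevin samplers.** Take $k=0$, $m=1$, $n\ge3$, and let $D$ be independent of the data, as in [18]. By Theorem 2, $Q$ is independent of the data as well. Under (N), the recipe of [13] with data-independent matrices therefore exhausts these samplers.

**Hamiltonian and thermostat samplers.** Here too $m=1$ and $D$ is independent of the data [4, 5]. Theorem 2 shows that the $\theta\theta$ and $\theta r$ blocks of $Q$ can always be taken independent of the data. Only the $rr$ block may need the datum.

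**Piecewise deterministic samplers.** The subsampled bouncy particle sampler [3] moves with a velocity $r$ whose law is rotation invariant. It reflects $r$ at rate $(r\cdot\nabla\widetilde U_x)_+$, and the reflection changes the sign of $r\cdot\nabla\widetilde U_x$. Since $(-a)_+-a_+=-a$, equation (4) holds with $Ku=\mathbb E[ru\mid\theta]$. The same computation, coordinate by coordinate, applies to the Zig-Zag process [2].

### 3.2 An Exact Chain with One Stochastic Gradient per Step

Equation (5) does not require $K$ to be a differential operator. For a unit vector $e$ and a rate $\Lambda>0$, put
$$u_\pm(\theta)=\int_0^\infty\Lambda e^{-\Lambda s}u(\theta\pm se)\,ds,\qquad Ku=\frac{u_+-u_-}{2\Lambda}\,e. \tag{6}$$
Since $e\cdot\nabla u_\pm=\pm\Lambda(u_\pm-u)$, equation (5) becomes
$$u+L_xu=\tfrac12\Big(1-\frac{e\cdot\nabla\widetilde U_x}{\Lambda}\Big)u_++\tfrac12\Big(1+\frac{e\cdot\nabla\widetilde U_x}{\Lambda}\Big)u_- .$$
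This is a transition kernel when $|\nabla\widetilde U_x|\le\Lambda$.

> **Algorithm 1.** Repeat the following.
> 1. Draw a datum $x$ uniformly from $S$, a unit vector $e$ from a fixed law, and $s\sim\mathrm{Exp}(\Lambda)$, all independently.
> 2. With probability $\frac12\big(1-e\cdot\nabla\widetilde U_x(\theta)/\Lambda\big)$, move to $\theta+se$. Otherwise move to $\theta-se$.

**Proposition 2.** *If $\sup_{x\in S,\,\theta}|\nabla\widetilde U_x(\theta)|<\Lambda$, then Algorithm 1 leaves $e^{-U_S}d\theta$ invariant.*

*Proof.* Averaging over $x$ replaces $\nabla\widetilde U_x$ by $\nabla U_S$. For fixed $e$, the density arriving at $\theta$ through moves in direction $+e$ is
$$\frac12\int_0^\infty\big(\Lambda-e\cdot\nabla U_S(\theta-se)\big)\,e^{-\Lambda s-U_S(\theta-se)}\,ds=\frac12e^{-U_S(\theta)} .$$
The equality holds because the integrand is $-\frac{d}{ds}e^{-\Lambda s-U_S(\theta-se)}$ and this exponential tends to zero. Moves in direction $-e$ supply the other half. ∎

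Gradient-dependent signs are also used in the Barker proposal [12], which has a Metropolis correction, and in the lattice scheme of [15], which discretizes a diffusion. Here the exponential step length removes the discretization error altogether. The time reversal of a move runs until the first event of a Poisson clock, as in the rejection-free method of [17].

## 4 Assessing the New Sampler

The steps of Algorithm 1 have length about $1/\Lambda$, which is typically of order $1/n$. Completeness shows that this limitation is shared by every exact one-datum chain, including nonreversible chains with auxiliary variables. The bound below complements those of [10, 19] and has a sharp constant.

**Proposition 3.** *Let $n\ge3$, and let $\mathcal X$ consist of all smooth $h$ with $|\nabla h|\le\kappa$. Let $T_S$ be transition kernels with batch size $1$ that preserve $\pi_S$ for every $S$. Then every bounded open $A\subset\mathbb R^d$ with smooth boundary satisfies*
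$$\int_{\{\theta\in A\}}T_S(z,\{\theta'\notin A\})\,\pi_S(dz)\le\frac1{2n\kappa}\int_{\partial A}e^{-U_S}\,d\sigma .$$
*The constant cannot be improved.*

*Proof.* Apply Theorem 3 with bounded, compactly supported functions of $\theta$ as test functions, and take $u=1_A$. For a unit vector $e$, let $S_\pm$ consist of $n$ copies of $h=\pm\kappa\,e\cdot\theta$. By (4),
$$2n\kappa\,e\cdot Ku=\mathbb E[T_{S_-}u-T_{S_+}u\mid\theta]\in[-1,1].$$
Hence $Ku$ is a function and $|Ku|\le1/(2n\kappa)$. For $\varphi\in C_c^\infty(\mathbb R^d)$, equation (4) now gives
$$\int\varphi\,(u-T_Su)\,d\pi_S=\int\nabla\varphi\cdot Ku\;e^{-U_S}d\theta\le\frac1{2n\kappa}\int|\nabla\varphi|\,e^{-U_S}d\theta .$$
Let $\varphi$ run through mollifications of $1_A$ to obtain the bound.

For sharpness, take $d=1$, $U_0=0$, $A=(a,b)$, and Algorithm 1 with $\Lambda>n\kappa$. By (4) and (6), the left side of the bound equals
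$$\frac{1-e^{-\Lambda(b-a)}}{2\Lambda}\big(e^{-U_S(a)}+e^{-U_S(b)}\big).$$
Let $\Lambda\downarrow n\kappa$ and $b-a\to\infty$. ∎

If the chain must be exact for all smooth likelihoods, the same argument applies for every $\kappa$ and gives $K1_A=0$. Such a chain almost surely never changes $\theta$ at stationarity.

## 5 Conclusion

We have shown that the recipe of Ma, Chen and Fox remains complete when its matrices must be computed from minibatches. We have also shown that, with an operator in place of the matrices, it is complete for all Markov dynamics. For a fixed dataset size we determined the exact range of batch sizes in both statements.

Our results concern the stationarity equation (1), so non-explosion and ergodicity must be checked separately. They do not cover unbounded random batch sizes, as in [19], or control variates computed from the full dataset.

# Supplementary Material

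## A Symbols of Minibatch Statistics

All three completeness proofs remove the top-degree part of a statistic and then repeat. The tools in this section are versions of Hoeffding's decomposition [8] and of the Koszul homotopy. Similar homotopies are used to characterize null divergences [16].

Let $\mathcal A$ be the space of finitely supported signed measures on $\mathcal X$, and identify $x$ with its point mass. Let $M\subset\mathcal A$ be the subspace of total mass zero, and fix $o\in\mathcal X$. Our statistics take values in distributions, and we extend them multilinearly to $\mathcal A^n$. For $0\le j\le n$, the *$j$-th symbol* of $P$ is
$$\widehat P_j(\nu)=\frac1{j!}P(\underbrace{\nu,\dots,\nu}_{j},o,\dots,o),\qquad\nu\in M .$$
It is a homogeneous polynomial of degree $j$. By this we mean the diagonal of a symmetric $j$-linear form, which we call its polar form.

For $\nu\in\mathcal A$, put $y(\nu)=\sum_x\nu(x)\nabla h_x$, padded with zeros in the $r$-directions when needed. For statistics with vector or matrix values, put
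$$(\delta V)_S=e^{h_S}\operatorname{div}(e^{-h_S}V_S).$$
Then $\delta\delta A=0$ for every skew-symmetric $A$.

**Lemma 1.** *Let $0\le j\le n$.*

*(a) If $P_S=\sum_{|I|=j}\widetilde P(x_I)$ with $\widetilde P$ symmetric, then $\widehat P_j(\nu)=\widetilde P(\nu,\dots,\nu)/j!$, and $\widehat P_i=0$ for $i>j$. If also $\widehat P_j=0$, then $P$ has degree at most $j-1$.*

*(b) Every homogeneous polynomial of degree $j$ on $M$ is the $j$-th symbol of a statistic of degree at most $j$.*

*(c) If a vector $V$ or a matrix $A$ has degree at most $j-1$, then $\delta V$ or $\delta A$ has degree at most $j$. Its $j$-th symbol is $-y\cdot\widehat V_{j-1}$ or $-\widehat A_{j-1}y$, respectively.*

*Proof.* (a) A term that omits a slot occupied by $\nu$ is multiplied by the mass of $\nu$, which is zero. This proves the first sentence. Next, write $x_i=o+(x_i-o)$ and expand:
$$P_S=\sum_{I\subset\{1,\dots,n\}}P\big((x_i-o)_{i\in I},o,\dots,o\big).$$
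If $\widehat P_j=0$, the terms with $|I|\ge j$ vanish by polarization. The other terms depend on fewer than $j$ data points.

(b) Take for $\widetilde P(x_1,\dots,x_j)$ the polar form at $(x_1-o,\dots,x_j-o)$, multiplied by $j!$.

(c) We have $\delta V=\operatorname{div}V-\nabla h_S\cdot V$. Write $V_S=\sum_{|I|=j-1}\widetilde V(x_I)$. Up to terms of degree at most $j-1$,
$$(\delta V)_S=-\sum_{|I|=j}\ \sum_{i\in I}\nabla h_{x_i}\cdot\widetilde V(x_{I\setminus i}).$$
Now apply (a). Matrices are treated row by row. ∎

The expansion in (a) also shows that $\widetilde P$ can be built from finite linear combinations of the values $P_S$. It therefore has the same regularity as they do.

Assume (N). Near each $\theta$, finitely many elements of $M$ have values of $y$ that form a basis of $\mathbb R^d$. Inverting this matrix and using a partition of unity, we obtain $\eta_1(\theta),\dots,\eta_d(\theta)\in M$ with
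$$y_l(\eta_i)=1_{\{i=l\}} .$$
Their coefficients are smooth, and on each bounded set they involve finitely many data points. Polynomials on $M$ can be evaluated at such $\theta$-dependent arguments by multilinearity, since distributions can be multiplied by smooth functions. Define
$$\Pi\nu=\nu-\sum_iy_i(\nu)\eta_i .$$
Then $y(\Pi\nu)=0$ and $\Pi^2=\Pi$.

**Lemma 2.** *(a) If $p$ is a homogeneous polynomial of degree $j$, then $p=p\circ\Pi+y\cdot v$, with $v$ homogeneous of degree $j-1$.*

*(b) If $p=(p_1,\dots,p_d)$ is homogeneous of degree $j$ and $y\cdot p=0$, then $p=ay$, with $a$ skew-symmetric and homogeneous of degree $j-1$.*

*For $j=0$, $v$ and $a$ are zero. The values of $v$ and $a$ are locally finite combinations of values of $p$, with coefficients that are smooth functions of $\theta$.*

*Proof.* Let $p^{(i)}$ be the derivative of the polynomial $p$ in the direction $\eta_i$. Put $\nu_t=\Pi\nu+t\sum_ly_l(\nu)\eta_l$, so that $\nu_1=\nu$ and $y(\nu_t)=t\,y(\nu)$.

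For (a), take $v_i(\nu)=\int_0^1p^{(i)}(\nu_t)\,dt$.

For (b), differentiating $y\cdot p=0$ in the direction $\eta_i$ gives $p_i=-\sum_ly_lp_l^{(i)}$. Therefore
$$\frac d{dt}\big[t\,p_i(\nu_t)\big]=t\sum_ly_l(\nu)\big(p_i^{(l)}-p_l^{(i)}\big)(\nu_t).$$
Take $a_{il}(\nu)=\int_0^1t\,\big(p_i^{(l)}-p_l^{(i)}\big)(\nu_t)\,dt$. ∎

## B Proof of Theorem 2

We need the classical Poincaré lemma in $r$, with $\theta$ as a parameter.

**Lemma 3.** *Let $k\ge2$. There is a linear map $W\mapsto a$, from $\mathbb R^k$-valued distributions on $\mathbb R^{d+k}$ to skew-symmetric $k\times k$ matrices of distributions, such that $\operatorname{div}_ra=W$ whenever $\operatorname{div}_rW=0$. It preserves smoothness and local integrability.*

*Proof.* Fix $\rho\in C_c^\infty(\mathbb R)$ with integral $1$. Acting in the variable $r_i$ alone, define
$$E_ig=\int\rho(t)g(t)\,dt,\qquad I_ig=\int\rho(t)\int_t^{r_i}g(s)\,ds\,dt .$$
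The transposes of these operators act continuously on test functions, so $E_i$ and $I_i$ extend to distributions. They preserve smoothness and local integrability, and they commute with derivatives in the other variables. Moreover,
$$\partial_iI_i=\mathrm{id},\qquad I_i\partial_i=\mathrm{id}-E_i,\qquad\partial_iE_i=0 .$$
For $i\ge2$, set $a_{i1}=-a_{1i}=I_1W_i-1_{\{i=2\}}I_2E_1W_1$. Set all other entries to zero. Then $(\operatorname{div}_ra)_i=W_i$ for $i\ge2$, and $(\operatorname{div}_ra)_1=I_1\partial_1W_1+E_1W_1=W_1$. ∎

*Proof of Theorem 2.* Put $F=fe^{-H_0}$, $G=De^{-H_0}$, and
$$P_S=e^{h_S}J_S=F_S+C_S-(\delta G)_S .$$
Exactness says that $\delta P=0$. By Lemma 1, $P$ has degree at most $m+1$, and
$$\widehat P_{m+1}=\widehat G_m\,y,\qquad\text{so that}\qquad\widehat P_{m+1}\circ\Pi=0. \tag{S.1}$$
It suffices to find a skew-symmetric $A$ of degree at most $m$ with $P=\delta A$. Then $Q=e^{H_0}A$ satisfies (3).

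We proceed by descending induction on $j=m+1,\dots,0$. Suppose that $P=(P^\theta,P^r)$ has degree at most $j$ and that $\delta P=0$. We lower the degree in three steps. Each step subtracts $\delta$ of a skew-symmetric matrix, and so preserves the equation $\delta P=0$.

*Step 1: the $\theta\theta$ block.* Since $j+1\le m+2\le n$, we may take the $(j+1)$-th symbol of $\delta P=0$. This gives $y\cdot\widehat P^\theta_j=0$. By Lemmas 2(b) and 1(b), there is a skew-symmetric $A^{\theta\theta}$ of degree at most $j-1$ with $\widehat P^\theta_j=-\widehat A^{\theta\theta}_{j-1}y$. After we subtract $\delta A^{\theta\theta}$, the component $P^\theta$ has degree at most $j-1$, and $P^r$ is unchanged.

*Step 2: the mixed blocks.* By Lemma 2(a), $\widehat P^r_j=W+vy$, where $W=\widehat P^r_j\circ\Pi$ and $v$ is a $k\times d$ matrix. Choose $A^{r\theta}$ of degree at most $j-1$ with symbol $-v$, and put $A^{\theta r}=-(A^{r\theta})^T$. Subtract $\delta$ of the matrix with these two blocks.

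This changes $P^\theta$ by $\operatorname{div}_rA^{\theta r}$, which has degree at most $j-1$ because $h_S$ does not depend on $r$. Afterwards $\widehat P^r_j=W$.

*Step 3: the $rr$ block.* If $k=0$, there is nothing to do. If $j=m+1$, then $W=0$ by (S.1). Otherwise, take the $j$-th symbol of $\delta P=0$:
$$\operatorname{div}_rW-y\cdot\widehat P^\theta_{j-1}=0 .$$
Evaluate this at $\Pi\nu$. Since $\Pi$ does not depend on $r$ and $W\circ\Pi=W$, we obtain $\operatorname{div}_rW=0$.

If $k\ge2$, Lemmas 3 and 1(b) give a skew-symmetric $A^{rr}$ of degree at most $j\le m$ with $\operatorname{div}_r\widehat A^{rr}_j=W$. Subtract $\delta A^{rr}=\operatorname{div}_rA^{rr}$.

If $k=1$, then $W$ is independent of $r$, and we claim that it vanishes. Let $\mathcal I$ be the class of distributions that, on each strip $O\times\mathbb R$ with $O$ bounded and open, are finite sums of derivatives of finite measures. The moment condition gives $C_S\in\mathcal I$: jumps with $|w|>1$ contribute a finite measure, and the other jumps contribute the derivative of one. Either of the extra hypotheses therefore gives $J_S\in\mathcal I$.

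The class $\mathcal I$ is closed under differentiation and under multiplication by smooth functions of $\theta$. It is thus preserved by Steps 1 and 2, and $W(\nu)\in\mathcal I$. Pair $W(\nu)$ with a test function translated by $t$ in the $r$-direction. The result is independent of $t$ and tends to zero as $t\to\infty$. Hence $W=0$.

After the three steps, $P$ has degree at most $j-1$. After the stage $j=0$ it vanishes, and the sum of the subtracted matrices is the required $A$.

Every operation preserves smoothness. If $D$ has degree at most $m-1$, the induction starts at $j=m$, so the blocks from Steps 1 and 2 have degree at most $m-1$. If $d=0$ and $\mathcal X$ is a point, only Step 3 with $j=0$ is used, and it preserves local integrability. ∎

## C Proof of Theorem 3

The proof is outlined as follows.

- We restate exactness as a local condition that is also satisfied by every $\delta V$.
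- We insert quadratic relations among likelihoods into disjoint pairs of data slots. This shows that the top symbol vanishes on certain $\theta$-dependent measures, and it is where $2m<n$ is used.
- We show that these measures account for the whole kernel of $y$. We can then divide the symbol by $y$ and lower the degree.

Because we assume no continuity, the last step needs the following fact. Its proof is a bisection argument of Goursat's type.

**Lemma 4.** *Let $g$ be a distribution on an open ball $O\subset\mathbb R^d$, and let $s\ge0$ be an integer. Suppose that, for every $\theta_0\in O$ and every $N$, we can write $g=\sum_{|\alpha|=N}(\theta-\theta_0)^\alpha g_\alpha$ with distributions $g_\alpha$ of order at most $s$. Then $g=0$.*

*Proof.* Suppose that $\langle g,\varphi_0\rangle\ne0$ for some $\varphi_0\in C_c^\infty(O)$. Take a smooth $\chi\ge0$, supported in $[-1,1]^d$, whose integer translates sum to $1$. For $t\ge1$, define $\varphi_t=\varphi_{t-1}\,\chi(2^t\cdot-a_t)$, where $a_t\in\mathbb Z^d$ maximizes $|\langle g,\varphi_t\rangle|$.

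For $t\ge2$, at most $7^d$ of the candidates are nonzero, and they sum to $\varphi_{t-1}$. Hence $|\langle g,\varphi_t\rangle|\ge c\,7^{-dt}$ with $c>0$. The supports of the $\varphi_t$ are nested and have diameter $O(2^{-t})$, so they shrink to a point $\theta_0\in O$.

By the Leibniz rule, the derivatives of $\varphi_t$ of order at most $s$ are $O\big((1+2+\dots+2^t)^s\big)=O(2^{ts})$. The representation of $g$ at $\theta_0$ therefore gives $|\langle g,\varphi_t\rangle|\le C_N2^{-t(N-s)}$. This is a contradiction once $2^{N-s}>7^d$. ∎

*Proof of Theorem 3.* For $c\in\mathcal A$, define a function and a $\theta$-dependent measure by
$$\psi_c=\sum_xc(x)\ell_x,\qquad c^\ell=\sum_xc(x)\ell_x(\theta)\,x .$$
The measure $c^\ell$ has mass $\psi_c$, and $y(c^\ell)=-\nabla\psi_c$. Call $c$ *compact* if $\psi_c\in C_c^\infty$.

By (R), each $\varphi\in C_c^\infty$ equals $\psi_c$ for some $c$, which we denote by $[\varphi]$. Choosing $\varphi$ to vanish at a given point, with any prescribed gradient there, shows that (R) implies (N). Section A therefore applies.

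*Step 1: localization.* For a statistic $P$, put
$$\Phi_P(c_1,\dots,c_n)=\sum_{S\in\mathcal X^n}c_1(x_1)\cdots c_n(x_n)\,e^{-h_S}P_S .$$
If $P_S=\sum_{|I|=j}\widetilde P(x_I)$, then
$$\Phi_P(c_1,\dots,c_n)=\sum_{|I|=j}\widetilde P\big((c_i^\ell)_{i\in I}\big)\prod_{i\notin I}\psi_{c_i}. \tag{S.2}$$
So if $P$ has degree at most $m$ and at least $m+1$ of the $c_i$ are compact, then $\Phi_P$ has compact support. Call such a $P$ *balanced* if $\Phi_P$ has integral zero for every such choice of the $c_i$.

Fix a test function $u$. The statistic
$$P_S=e^{-U_0}\,\mathbb E[L_Su\mid\theta]$$
has degree at most $m$ and locally integrable values. It is balanced by (1). If $V$ has degree at most $m-1$, then $\delta V$ is balanced too, because $\Phi_{\delta V}=\operatorname{div}\Phi_V$ and $\Phi_V$ has compact support.

In Steps 2–4 we prove the following.

> **Claim.** Let $P$ be balanced and of degree at most $j\le m$. Suppose that its values are distributions of order at most some fixed $s$. Then $\widehat P_j\circ\Pi=0$.

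*Step 2: inserting relations.* A *relation* is a finite list of pairs $(c_a,c_a')$ in $\mathcal A$, with every $c'_a$ compact, such that $\sum_a\psi_{c_a}\psi_{c_a'}=0$. It defines the $\theta$-dependent measure
$$\gamma=\sum_a\big(\psi_{c_a'}\,c_a^\ell+\psi_{c_a}\,(c_a')^\ell\big).$$
This measure has mass zero, and $y(\gamma)=-\nabla\sum_a\psi_{c_a}\psi_{c'_a}=0$.

Take $j$ relations, with associated measures $\gamma_1,\dots,\gamma_j$. Insert the $t$-th relation into slots $2t-1$ and $2t$ of (S.2), and sum over its list. Fill the remaining $n-2j\ge1$ slots with compact elements. At least $n-j\ge m+1$ slots are then compact, so the result has integral zero.

If $I$ misses both slots of some pair, its term contains the factor $\sum_a\psi_{c_a}\psi_{c'_a}=0$. Since $|I|=j$, each surviving $I$ contains exactly one slot from each pair. Summing the surviving terms gives
$$\Big\langle\widetilde P(\gamma_1,\dots,\gamma_j),\ \prod_{i>2j}\psi_{c_i}\Big\rangle=0 .$$
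The product can be any element of $C_c^\infty$. Hence the polar form of $\widehat P_j$ vanishes at $(\gamma_1,\dots,\gamma_j)$. For $j=0$ this already proves the Claim.

*Step 3: there are enough relations at each point.* Fix $\theta_0$, and let $\nu\in M$ be such that $y(\nu)$ vanishes at $\theta_0$. We construct a relation with $\gamma(\theta_0)=\nu$.

Put $c(x)=\nu(x)/\ell_x(\theta_0)$. Then $c^\ell(\theta_0)=\nu$, and both $\psi_c$ and $\nabla\psi_c$ vanish at $\theta_0$. Hence $\psi_c=\sum_i(\theta-\theta_0)_i\,g_i$, with smooth $g_i$ that vanish at $\theta_0$.

Choose $\chi,\chi'\in C_c^\infty$ with $\chi(\theta_0)=1$ and $\chi'=1$ on the support of $\chi$. Put $\varphi_i=\chi'\,(\theta-\theta_0)_i$ and $\varphi_i'=\chi g_i$. Then $\chi\psi_c=\sum_i\varphi_i\varphi_i'$, so the pairs
$$(c,[\chi]),\qquad(-[\varphi_i],[\varphi'_i]),\quad i=1,\dots,d,$$
form a relation. The functions $\psi_c$, $\varphi_i$ and $\varphi_i'$ all vanish at $\theta_0$. Therefore $\gamma(\theta_0)=\nu$.

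*Step 4: from points to distributions.* Fix an open ball $O$. Let $\mathcal M=C^\infty(O)\otimes M$ and $\mathcal N=\{\nu\in\mathcal M:y(\nu)=0\}$. Let $\mathcal N_0\subset\mathcal N$ be the $C^\infty(O)$-module generated by the measures $\gamma$ of all relations. The map $\Pi$ is a $C^\infty(O)$-linear projection of $\mathcal M$ onto $\mathcal N$.

Let $\nu\in\mathcal N$ and $\theta_0\in O$. By Step 3, some $\gamma\in\mathcal N_0$ agrees with $\nu$ at $\theta_0$. Thus $\nu-\gamma=\sum_i(\theta-\theta_0)_i\,\nu_i$ with $\nu_i\in\mathcal M$. Applying $\Pi$, we may take $\nu_i\in\mathcal N$. Iterating, we find for every $N$ a representation
$$\nu=\gamma'+\sum_{|\alpha|=N}(\theta-\theta_0)^\alpha\nu_\alpha,\qquad\gamma'\in\mathcal N_0,\quad\nu_\alpha\in\mathcal N .$$
By Step 2, $\widehat P_j(\gamma')=0$. Expanding multilinearly, we see that $g=\widehat P_j(\nu)$ satisfies the hypothesis of Lemma 4. So $\widehat P_j$ vanishes on $\mathcal N$, and the Claim follows.

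*Step 5: descent.* By the Claim and Lemma 2(a), $\widehat P_j=y\cdot v$. Choose $V$ of degree at most $j-1$ with symbol $-v$. Then $P-\delta V$ is balanced and has degree at most $j-1$. Its values are distributions of order at most $s+1$.

Starting from $j=m$ and $s=0$, and descending to $j=0$, we obtain $P=\delta V$ with $V$ of degree at most $m-1$. Put $K_Su=e^{U_0}V_S$. This gives (4). The construction is linear in $u$ and preserves smoothness. ∎

## D Proof of Theorem 4

Absorb the factor $n$ into the $h_x$. Statistics are now polynomials in $\mu$, and the $j$-th symbol of $P$ is the homogeneous part of degree $j$ of $\nu\mapsto P_{o+\nu}$. The properties in Lemma 1 that Step 5 uses are immediate for these symbols, with no restriction on $j$.

The embedding hypothesis implies (N), with the $\eta_i$ supported on $\{o,x_1,\dots,x_N\}$. It therefore suffices to redefine "balanced" and prove the Claim again. Step 5 of Section C then applies unchanged. The idea is that of Kashiwara's theorem on distributions supported on a submanifold [9], but we give a direct argument.

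Enlarge the list $x_1,\dots,x_N$ by any finite set of data points. The map $\tau=(h_{x_i}-h_o)_i$ remains an embedding. For $\mu_a=o+\sum_ia_i(x_i-o)$, write $e^{-h_o}P_{\mu_a}=\sum_\alpha a^\alpha P_\alpha$. Call $P$ balanced if, for every such list,
$$\sum_\alpha\big\langle P_\alpha,\ ((-\partial)^\alpha\varphi)\circ\tau\big\rangle=0 \tag{S.3}$$
for all $\varphi\in C_c^\infty(\mathbb R^N)$ such that $\tau^{-1}(\operatorname{supp}\varphi)$ is compact.

*The sampler gives a balanced statistic.* Let $P_\mu=e^{-U_0}\mathbb E[L_\mu u\mid\theta]$. Exactness gives
$$\int\sum_\alpha a^\alpha P_\alpha\,e^{-a\cdot\tau}\,d\theta=0$$
for $a$ in the open simplex. By the integrability assumption, the left side is holomorphic on the tube over this simplex, so it vanishes there. By Fourier inversion, $\varphi(t)=\int e^{-(a+i\xi)\cdot t}g(\xi)\,d\xi$ for a Schwartz function $g$. Integrating the identity at $a+i\xi$ against $g$ gives (S.3).

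*Every $\delta V$ is balanced.* Write $e^{-h_o}V_{\mu_a}=\sum_\alpha a^\alpha V_\alpha$ and $\varphi_\alpha=(-\partial)^\alpha\varphi$. For $P=\delta V$, the left side of (S.3) is
$$\sum_\alpha\Big(\langle\operatorname{div}V_\alpha,\varphi_\alpha\circ\tau\rangle+\langle V_\alpha,\nabla(\varphi_\alpha\circ\tau)\rangle\Big)=0 .$$

*The Claim holds.* Let $P$ be balanced of degree at most $j$, and let $\nu\in M$. Include the support of $\nu$ in the list, and write $\Pi\nu=\sum_ib_i(\theta)(x_i-o)$. Then $\sum_ib_i\nabla\tau_i=0$.

Fix $\theta_0$. Since $\tau$ is an embedding, there are a neighbourhood $\Omega$ of $\tau(\theta_0)$ and a smooth map $\rho:\Omega\to\mathbb R^d$ with $\rho\circ\tau=\mathrm{id}$ on $\tau^{-1}(\Omega)$. In particular, compact subsets of $\Omega$ have compact preimages under $\tau$. Put
$$\omega(t)=b(\rho(t))\cdot\big(t-\tau(\rho(t))\big).$$
On $\tau^{-1}(\Omega)$ we have $\omega\circ\tau=0$ and $(\nabla\omega)\circ\tau=b$.

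Take $\varphi=\psi\,\omega^j$ with $\psi\in C_c^\infty(\Omega)$. Then $(\partial^\alpha\varphi)\circ\tau$ vanishes for $|\alpha|<j$, and it equals $j!\,b^\alpha\,(\psi\circ\tau)$ for $|\alpha|=j$. So (S.3) reads
$$\big\langle e^{-h_o}\widehat P_j(\Pi\nu),\ \psi\circ\tau\big\rangle=0 .$$
Every test function supported near $\theta_0$ has the form $\psi\circ\tau$. Hence $\widehat P_j(\Pi\nu)=0$. ∎

## E Proof of Proposition 1

Neither example has auxiliary variables.

**(a)** Let $q(\theta,\theta')\ge0$ be smooth, symmetric and compactly supported, with $q(\theta_0,\theta_1)>0$ for some $\theta_0\ne\theta_1$. Consider the jump process whose rate density from $\theta$ to $\theta'$ is
$$e^{U_0(\theta)}\,q(\theta,\theta')\sum_{|I|\in\{m,\,n-m\}}\ \prod_{i\in I}\frac{\ell_{x_i}(\theta')}{\ell_{x_i}(\theta)} .$$
It has batch size $m$, since $n-m\le m$. After multiplication by $e^{-U_S(\theta)}$, the rate is symmetric in $(\theta,\theta')$, as one sees by replacing $I$ with its complement. The sampler is therefore reversible and exact.

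For $P_S=e^{-U_0}L_Su$, Lemma 1(a) gives
$$\widehat P_m(\nu)(\theta)=\frac1{m!}\int q(\theta,\theta')\,\big(u(\theta')-u(\theta)\big)\Big(\sum_x\nu(x)\frac{\ell_x(\theta')}{\ell_x(\theta)}\Big)^m d\theta' .$$
If (4) held with $K$ of degree at most $m-1$, Lemma 1(c) would force the continuous function $\widehat P_m(\Pi\nu)$ to vanish for every $\nu\in M$.

Choose $u\ge0$ in $C_c^\infty$, vanishing near $\theta_0$, with $u(\theta_1)>0$. Take $\nu=[u]^\ell(\theta_0)$. Then $\nu\in M$, and $\Pi\nu=\nu$ at $\theta_0$. The value of the symbol at $\theta_0$ is
$$\frac1{m!}\int q(\theta_0,\theta')\,u(\theta')^{m+1}\,d\theta'>0,$$
which is a contradiction.

**(b)** Let $\mathcal X=\{0,e_1,\dots,e_d\}$, $o=0$, $h_x=-x\cdot\theta$ and $H_0=|\theta|^2/2$. Then (N) holds. Write $\mathbf 1$ for the all-ones vector, and put $\lambda(\nu)=\nu(o)$. On $M$ we have $\lambda=\mathbf 1\cdot y$.

Take a nonzero, divergence-free vector field $w\in C_c^\infty$. Put $P_S=n!\,w$ if $S=(o,\dots,o)$, and $P_S=0$ otherwise. Then $\delta P=0$ and $\widehat P_n=\lambda^nw$.

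By Lemma 1(b), there is a statistic $G$ of degree at most $n-1$, with values in smooth, compactly supported symmetric matrices, whose symbol is
$$\widehat G_{n-1}=\lambda^{n-2}\big[\lambda\,(w\mathbf 1^T+\mathbf 1w^T)-(w\cdot y)\,\mathbf 1\mathbf 1^T\big].$$
This symbol satisfies $\widehat G_{n-1}y=\lambda^nw$. Add $ce^{-H_0}I$ to $G$, with $c$ so large that the finitely many minibatch estimators of $D=e^{H_0}G$ are uniformly positive definite. Since $n\ge2$, the symbol is unchanged.

Put $f=e^{H_0}(P+\delta G)$. Its $n$-th symbol vanishes by Lemma 1(c), so $f$ has degree at most $n-1$. The diffusion with coefficients $(f,D)$ has current $e^{-h_S}P_S$, so it is exact. Outside a compact set, $D=cI$ and $f_S=-c\nabla H_S$.

Suppose that (3) held with $Q$ of degree at most $n-1$. Then $P=\delta A$ with $A=e^{-H_0}Q$, and so $\widehat P_n=-\widehat A_{n-1}y$. Skew-symmetry would give $y\cdot\widehat P_n=0$. But $y\cdot\widehat P_n=\lambda^n\,(w\cdot y)$ is not identically zero. ∎
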